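\documentclass[nonacm,acmsmall]{acmart}

\usepackage{enumitem}
\setcopyright{none}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\AN}{\mathsf{AN}}
\newcommand{\tail}{\overline\Phi}
\newcommand{\tn}[1]{\left|#1\right|_{\mathbb T}}

\title{Almost Navigability via Voronoi Cells and the Fourier Basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\textit{Almost navigability} asks that each vertex of a search graph have an
outgoing edge that moves closer to the target, for all but an $\eps$ fraction
of the targets. Waizer and Danieli recently proved that, on $n$ Euclidean
points, the worst-case average out-degree needed for this property is
$\Theta(\min\{1/\eps,\sqrt n\})$.

We give a short proof of their theorem, including its dimension bounds. For
the whole range of $\eps$, one explicit dataset suffices: the standard and
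Fourier bases, multiplied by roots of unity. It lies in dimension
$O(\sqrt n+\eps n)$, which saves a logarithmic factor, and it forces the
optimal out-degree at every vertex. For $\eps\geq\frac12\sqrt{\log n/n}$, we
recover their lower bound for random points in dimension
$O(\log n\,\log^2(1/\eps))$ from a one-variable Gaussian estimate for a
Voronoi cell.
\end{abstract}

\ccsdesc[500]{Information systems~Proximity search}
\keywords{nearest-neighbor search, navigability, Voronoi cells, Fourier basis}

\maketitle

\section{Introduction}
\label{sec:introduction}

In nearest-neighbor search, a dataset $P\subset\R^d$ of $n$ points is stored
so that a point close to a given query can be found quickly. Widely used
systems such as HNSW and DiskANN~\cite{hnsw,diskann} store a directed graph on
$P$ and answer a query by walking greedily toward it. The graph is
\emph{navigable} if such a walk never gets stuck when the query belongs to $P$.

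Navigability may require a dense graph. Diwan et al.~\cite{diwan} showed that
random points in $O(\log^3n)$ dimensions need average out-degree
$\Omega(\sqrt n/\log n)$. Conway et al.~\cite{conway} showed that $O(\sqrt n)$
is always enough when distances are distinct. Avi and Musco~\cite{avimusco}
then allowed each vertex to fail on an $\eps$ fraction of the targets, and
obtained average out-degree $O(1/\eps)$.

Waizer and Danieli~\cite{wd} proved that both upper bounds are tight. Writing
$\AN(n,\eps)$ for the worst-case average out-degree, their main theorem says
that, for large $n$ and all $\eps$ below a universal constant,
\begin{equation}
 \AN(n,\eps)=\Theta\bigl(\min\{1/\eps,\sqrt n\}\bigr).
 \label{eq:phase}
\end{equation}
Their hard datasets have dimension $O(\log n\,\log^2(1/\eps))$ for
$\eps\geq C\sqrt{\log n/n}$, and dimension $O((\sqrt n+\eps n)\log n)$ for
smaller $\eps$. In the first range they sample points from a sphere and
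estimate the intersections of spherical caps. In the second they take
F\"uredi's graphs~\cite{furedi}, compute their spectra, embed them with the
Johnson--Lindenstrauss lemma, and find suitable primes with the
Siegel--Walfisz theorem.

We prove the same theorem (Corollary~\ref{cor:phase}) by two short, independent
arguments.

\begin{enumerate}[label=\textbf{(\arabic*)}]
\item \textbf{Voronoi cells on the sphere.}
The targets on which a vertex fails are those in its Voronoi cell with respect
to its out-neighbors. On the sphere this cell is the section of a cone, so its
measure is \emph{exactly} a Gaussian probability. Bounding this probability
from below gives the spherical theorem of~\cite{wd}, with no estimate for cap
intersections and no comparison of spherical and Gaussian densities.

\item \textbf{A Fourier construction.}
We multiply the standard and Fourier bases of $\mathbb C^p$ by the $k$-th roots
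of unity, where $k\asymp\min\{1/\eps,\sqrt n\}$. The analysis reduces to
counting equally spaced points in an arc. This construction alone gives the
lower bound in~\eqref{eq:phase} for every $\eps$. It has dimension
$O(\sqrt n+\eps n)$, and the bound holds at every vertex for every large $n$.
In particular, navigability can require $\Omega(n^{3/2})$ edges in dimension
$O(\sqrt n)$.
\end{enumerate}

Several ingredients are borrowed. The strategy in~(2), which exhibits many
nearby targets of which any one edge serves few, comes from Diwan et
al.~\cite{diwan} and Waizer and Danieli~\cite{wd}. The latter also apply it to
projective incidence graphs. Our arc count is the collision bound for linear
hashing, in the style of Carter and Wegman~\cite{carterwegman}. The two bases
are Schwinger's mutually unbiased pair~\cite{schwinger}, and the relation
between unbiased bases and affine planes is well known~\cite{bengtsson}. The
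union bound over neighbor lists in~(1) is a standard sampling argument, which
Chen and Zhang~\cite{chenzhang} use to construct navigable graphs. For random
spherical data in dimension $O(\log n)$ and queries outside the dataset,
Lu~\cite{lu} determines the exponent of the required degree.

Section~\ref{sec:preliminaries} fixes the model and lists the textbook facts we
need. Section~\ref{sec:sphere} treats random points on the sphere.
Section~\ref{sec:fourier} gives the Fourier construction and assembles the full
theorem. Appendix~\ref{app:upper} contains a proof of the known upper bound.

\section{Preliminaries}
\label{sec:preliminaries}

Logarithms are natural, and $1/0=\infty$. We write $u\cdot v$ for the real
inner product. For unit vectors, $\|u-t\|^2=2-2\,u\cdot t$, so a smaller
distance is the same as a larger inner product.

\subsection{Navigation model}

\begin{definition}
Let $G$ be a directed graph without loops on an $n$-point set $P\subset\R^D$.
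An edge $(u,v)$ \emph{serves} a target $t\in P\setminus\{u\}$ if
$\|v-t\|<\|u-t\|$. The vertex $u$ \emph{misses} $t$ if no edge leaving $u$
serves $t$. We call $G$ \emph{$(1-\eps)$-almost navigable} if each vertex
misses at most $\eps(n-1)$ targets, and \emph{navigable} if no vertex misses
any target.
\end{definition}

\begin{definition}
A dataset is \emph{generic} if no two of its pairwise distances coincide. Its
\emph{cost} is the least average out-degree of a $(1-\eps)$-almost navigable
graph on it. We let $\AN(n,\eps)$ be the largest cost of a generic $n$-point
Euclidean dataset of any dimension.
\end{definition}

Up to the values of the constants, the following bound is due to Avi and
Musco~\cite{avimusco} and Conway et al.~\cite{conway}. It is proved in
Appendix~\ref{app:upper}.
\begin{equation}
 \AN(n,\eps)\leq\min\{2/\eps,\,3\sqrt n\}.
 \label{eq:upper}
\end{equation}

\subsection{Standard facts}

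Let $\phi$ be the standard normal density and $\tail(z)=\int_z^\infty\phi$, so
that $\tail'=-\phi$. We use four outside facts.

\begin{enumerate}[label=(F\arabic*)]
\item For $z\geq0$, we have $\tail(z)\leq e^{-z^2/2}$.
\item If $X$ is binomial with mean $\mu$, then $\Pr(X\leq\mu/2)\leq e^{-\mu/8}$
(Chernoff's bound).
\item If $x,y$ are independent and uniform on $\mathbb S^{d-1}$ and
$0\leq\eta\leq1/2$, then
$\Pr(x\cdot y>\eta)\leq e^{-d\eta^2/2}$~\cite[Lemma~2.2]{ball}.
\item For each integer $m\geq1$, there is a prime $p$ with $m<p\leq2m$
(Bertrand's postulate).
\end{enumerate}

\section{The spherical construction}
\label{sec:sphere}

Among $k+1$ orthonormal vectors, symmetry gives each one a Voronoi cell of
measure $1/(k+1)$. Random points are nearly orthogonal, so a vertex with $k$
out-neighbors should miss about a $1/k$ fraction of the targets. Making this
precise gives the spherical theorem of~\cite[Section~4]{wd}, with explicit
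constants.

\begin{theorem}
\label{thm:sphere}
Let $n\geq2$, and suppose that
\[
 \frac12\sqrt{\frac{\log n}{n}}\leq\eps\leq\frac1{80},
 \qquad
 d\geq128\log n\,\log^2(1/\eps).
\]
Draw $n$ independent uniform points from $\mathbb S^{d-1}$. With probability at
least $1-n^{-2}$, every vertex of every $(1-\eps)$-almost navigable graph on
these points has out-degree greater than $1/(80\eps)$.
\end{theorem}

\paragraph{Proof overview.}
The cell of $u$ keeps measure $\Omega(1/k)$ as long as the inner products of
$u$ with its $k$ competitors are $O(1/\log k)$. It then contains
$\Omega(n/k)$ sample points, except with probability $e^{-\Omega(n/k)}$. This
is small enough for a union bound over all vertices and all neighbor lists of
length $k$.

\subsection{The measure of a Voronoi cell}

\begin{lemma}
\label{lem:cell}
Let $d\geq2$, $k\geq1$, and $\eta=1/(4\log(2k))$. Suppose that
$u,v_1,\ldots,v_k\in\mathbb S^{d-1}$ satisfy $u\cdot v_j\leq\eta$ for all $j$.
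With probability at least $1/(20k)$, a uniform point of $\mathbb S^{d-1}$ is
strictly closer to $u$ than to every $v_j$.
\end{lemma}

\begin{proof}
Write the uniform point as $g/\|g\|$, where $g$ is a standard Gaussian vector.
The event in question is that $g\cdot(u-v_j)>0$ for all $j$. Decompose
$v_j=\rho_ju+\sqrt{1-\rho_j^2}\,w_j$, where $\rho_j\leq\eta$ and $w_j$ is a
unit vector orthogonal to $u$. The variables $Z=g\cdot u$ and $Z_j=g\cdot w_j$
are standard normal, and $Z$ is independent of $(Z_1,\ldots,Z_k)$.

Define $a\geq0$ by $\tail(a)=1/(2k)$, and put
$\lambda=\sqrt{(1+\eta)/(1-\eta)}$. If $Z>\lambda a$ and all $Z_j\leq a$, then
\[
 g\cdot(u-v_j)=(1-\rho_j)Z-\sqrt{1-\rho_j^2}\,Z_j
 >(1-\rho_j)\left(\lambda-\sqrt{\frac{1+\rho_j}{1-\rho_j}}\right)a\geq0 .
\]
A union bound gives $\Pr(\max_jZ_j\leq a)\geq1/2$. By independence, the event
therefore has probability at least $\tail(\lambda a)/2$. Using (F1),
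\[
 \tail(\lambda a)
 =\lambda\int_a^\infty\phi(z)\,e^{-(\lambda^2-1)z^2/2}\,dz
 \geq\lambda\int_a^\infty\phi(z)\,\tail(z)^{\lambda^2-1}\,dz
 =\frac{\tail(a)^{\lambda^2}}{\lambda}.
\]
Since $\eta<1/2$, we have $\lambda^2\leq1+4\eta\leq3$. Hence
$\tail(a)^{\lambda^2}\geq(2k)^{-1-4\eta}=1/(2ek)$, and the probability is at
least $1/(4\sqrt3\,ek)>1/(20k)$.
\end{proof}

\subsection{Proof of the sphere lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
Let $x_1,\ldots,x_n$ be the sample, $k=\lfloor1/(80\eps)\rfloor\geq1$, and
$\eta=1/(4\log(2k))$. The hypotheses give
\[
 n\geq1600k^2\log n,\qquad d\eta^2/2\geq4\log n .
\]
By (F3), all pairs $i\neq j$ satisfy $x_i\cdot x_j\leq\eta$, except with
probability $\binom n2n^{-4}\leq n^{-2}/2$.

Fix an index $i$ and a set $S$ of $k$ other indices. Let $X$ count the indices
$\ell\notin S\cup\{i\}$ for which $x_\ell$ is closer to $x_i$ than to every
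$x_j$ with $j\in S$. Call $(i,S)$ \emph{bad} if $x_i\cdot x_j\leq\eta$ for all
$j\in S$ and yet $X\leq n/(80k)$. Condition on any values of $x_i$ and
$(x_j)_{j\in S}$ that meet the first requirement. Then $X$ is binomial with
$n-k-1\geq n/2$ trials, and its mean is at least $n/(40k)$ by
Lemma~\ref{lem:cell}. So (F2) gives
\[
 \Pr\bigl((i,S)\text{ is bad}\bigr)\leq e^{-n/(320k)}\leq n^{-5k}.
\]
There are at most $n^{k+1}$ pairs $(i,S)$, so a bad pair exists with
probability at most $n^{-3}\leq n^{-2}/2$.

Thus, with probability at least $1-n^{-2}$, we have $X>n/(80k)\geq\eps n$ for
every $(i,S)$. If $x_i$ has at most $k$ out-neighbors, choose $S$ to contain
their indices. Then $x_i$ misses all the targets counted by $X$, and the graph
is not $(1-\eps)$-almost navigable. Every out-degree is therefore at least
$k+1>1/(80\eps)$.
\end{proof}

\section{The Fourier construction}
\label{sec:fourier}

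The union bound above stops working at $k\asymp\sqrt{n/\log n}$. To reach
$\sqrt n$ we use an explicit dataset, which works equally well for all smaller
$k$.

\begin{theorem}
\label{thm:fourier}
Let $k\geq2$ and $n\geq2k^2$ be integers. There is a generic $n$-point dataset
of dimension at most $2n/k$ on which, for every $\eps\leq1/(8k)$, every vertex
of every $(1-\eps)$-almost navigable graph has out-degree at least $k/10$.
\end{theorem}

\paragraph{Proof overview.}
We place a regular $k$-gon in the complex line through each of the $p$ standard
basis vectors and each of the $p$ Fourier basis vectors, with $p\asymp n/k$. A
source on one side is given $p$ targets, namely the nearest vertex of each
polygon on the other side. Any single edge serves only $O(p/k)$ of them. When
$k=p$, the two sides represent the nonvertical lines and the points of the
plane $\Z_p^2$, and the claim amounts to the fact that two lines meet at most
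once.

\subsection{Polygons over two bases}

Let $p$ be an odd prime and $k\geq2$. Put $\chi(\theta)=e^{2\pi i\theta}$, and
let $\tn\theta$ be the distance from $\theta$ to the nearest integer. We regard
$\mathbb C^p$ as $\R^{2p}$, so that
$z\cdot w=\operatorname{Re}\sum_jz_j\overline{w_j}$. Let $(e_x)_{x\in\Z_p}$ be
the standard basis, and let
\[
 f_a=\frac1{\sqrt p}\sum_{x\in\Z_p}\chi(ax/p)\,e_x\qquad(a\in\Z_p)
\]
be the orthonormal Fourier basis. Define two \emph{sides}, each consisting of
$pk$ unit vectors:
\[
 A_{a,b}=\chi(b/k)\,f_a,\qquad B_{x,y}=\chi(-y/k)\,e_x
 \qquad(a,x\in\Z_p,\ \ b,y\in\Z_k).
\]
A \emph{polygon} consists of the $k$ points of one side with a given first
index. Different polygons on the same side are orthogonal. Between the sides,
\begin{equation}
 A_{a,b}\cdot B_{x,y}
 =\frac1{\sqrt p}\cos\left(2\pi\Bigl(\frac{ax}p+\frac{b+y}k\Bigr)\right).
 \label{eq:cross}
\end{equation}
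In particular, the $2pk$ points are distinct, and the two sides play symmetric
roles.

\begin{lemma}
\label{lem:arc}
Let $u$ be one of these points. One can choose a point $t_x$ in each polygon
$x\in\Z_p$ of the opposite side so that every point $v\neq u$, on either side,
satisfies
\begin{equation}
 \|v-t_x\|\leq\|u-t_x\|
 \label{eq:compete}
\end{equation}
for at most $2p/k+1$ values of $x$.
\end{lemma}

\begin{proof}
By symmetry, assume that $u=A_{a,b}$. For each $x$, choose $y=y(x)$ such that
\begin{equation}
 \tn{\frac{ax}p+\frac{b+y}k}<\frac1{2k},
 \label{eq:near}
\end{equation}
and put $t_x=B_{x,y}$. Such a $y$ exists. Indeed, changing $y$ moves the
argument in steps of $1/k$, so the left side can be made at most $1/(2k)$.
Equality cannot occur, because the left side is an integer multiple of $1/(pk)$
and $p$ is odd. As $k\geq2$, equations~\eqref{eq:cross} and~\eqref{eq:near}
give $u\cdot t_x>0$.

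Suppose first that $v=B_{x',y'}$. Then $v\cdot t_x=0$ for $x\neq x'$,
so~\eqref{eq:compete} can hold only for $x=x'$.

Now suppose that $v=A_{a',b'}$. If~\eqref{eq:compete} holds, then
by~\eqref{eq:cross} the inequality~\eqref{eq:near} also holds with $(a',b')$ in
place of $(a,b)$. Subtracting the two arguments eliminates $y$:
\[
 \tn{\frac{(a'-a)x}p+\frac{b'-b}k}<\frac1k .
\]
If $a'=a$, then $b'\neq b$ and this is impossible. If $a'\neq a$, then
multiplication by $a'-a$ permutes $\Z_p$. As $x$ varies, the argument therefore
runs through $p$ equally spaced points of $\R/\Z$. An arc of length $2/k$
contains at most $2p/k+1$ of them.
\end{proof}

\subsection{Proof of the Fourier lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:fourier}]
Put $m=\lfloor n/(2k)\rfloor$, so that $m\geq k$ and $m\geq n/(4k)$. By (F4),
take a prime $p$ with $m<p\leq2m$. It is odd, and the dimension $2p$ is at most
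$2n/k$. Since $mk\leq n/2<pk$, we can keep $\lceil n/2\rceil$ points from one
side and $\lfloor n/2\rfloor$ from the other, including $m$ whole polygons on
each side.

Perturb these $n$ points to make them generic while preserving every strict
inequality between distances. This is possible because the strict inequalities
define an open set of configurations, and each tie is the zero set of a nonzero
polynomial. If an edge $(u,v)$ serves $t$ after the perturbation, then
$\|v-t\|\leq\|u-t\|$ held before it.

Fix a vertex $u$ of a $(1-\eps)$-almost navigable graph. At least $m$ of the
targets $t_x$ from Lemma~\ref{lem:arc} were kept, and $u$ misses at most
$\eps(n-1)\leq n/(8k)\leq m/2$ of them. By the lemma, each edge leaving $u$
serves at most $2p/k+1\leq5m/k$ of these targets. The out-degree of $u$ is thus
at least $(m/2)/(5m/k)=k/10$.
\end{proof}

\subsection{The complete phase}

The two constructions give the main theorem of Waizer and
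Danieli~\cite[Section~6.3]{wd} in a slightly stronger form.

\begin{corollary}
\label{cor:phase}
Let $n\geq256$ and $0\leq\eps\leq1/80$, and put $K=\min\{1/\eps,\sqrt n\}$.
Then
\[
 \frac K{160}\leq\AN(n,\eps)\leq3K .
\]
Moreover, there is a generic $n$-point dataset on which every vertex of every
$(1-\eps)$-almost navigable graph has out-degree at least $K/160$, and whose
dimension is at most
\[
 \begin{cases}
  \lceil128\log n\,\log^2(1/\eps)\rceil
     &\text{if }\eps\geq\frac12\sqrt{\log n/n},\\[1mm]
  32\max\{\sqrt n,\eps n\}&\text{for every }\eps.
 \end{cases}
\]
In particular, some generic $n$-point dataset in dimension $O(\sqrt n)$ forces
every navigable graph to have $\Omega(n^{3/2})$ edges.
\end{corollary}

\begin{proof}
The upper bound follows from~\eqref{eq:upper}. For the lower bound, put
$k=\lfloor K/8\rfloor$. Since $K\geq16$, we have $k\geq2$ and $k\geq K/16$.
Also $n\geq K^2\geq2k^2$ and $\eps\leq1/K\leq1/(8k)$.
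Theorem~\ref{thm:fourier} now gives out-degree at least $k/10\geq K/160$, in
dimension at most $2n/k\leq32n/K=32\max\{\sqrt n,\eps n\}$.

If $\eps\geq\frac12\sqrt{\log n/n}$, we may use Theorem~\ref{thm:sphere}
instead. Its sample is generic with probability one, and $1/(80\eps)\geq K/80$.
\end{proof}

\section{Discussion}
\label{sec:discussion}

In~\cite{wd}, the algebraic hard instances begin as extremal graphs and are
then embedded in Euclidean space. Here the points are written down directly, so
no embedding has to be analyzed. The number of vertices per polygon is also
independent of the prime, which is why Bertrand's postulate suffices. The
transference theorem of~\cite{wd}, which links navigability to the Zarankiewicz
problem for arbitrary graphs, is a separate result that we neither use nor
reprove.

Waizer and Danieli ask whether $\Omega(n^{3/2})$ edges can be forced in
polylogarithmic dimension. Our construction lowers the dimension from
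$O(\sqrt n\log n)$ to $O(\sqrt n)$ but does not settle that question.

\appendix
\section{Proof of the upper bound}
\label{app:upper}

The following is the clique argument of Conway et al.~\cite{conway} and Avi and
Musco~\cite{avimusco}, applied to one vertex at a time.

\begin{proof}[Proof of~\eqref{eq:upper}]
Let $P$ be generic and let $s\geq1$ be an integer. While at least $s$ vertices
are unprocessed, choose a set $R$ of $s$ of them. Each point of $P\setminus R$
has a unique nearest point in $R$, so some $u\in R$ is the nearest point for at
most $(n-1)/s$ of them. Give $u$ edges to the rest of $R$ and mark it
processed. It misses only those points of $P\setminus R$ to which it is
nearest. When fewer than $s$ unprocessed vertices remain, give each of them
edges to all other points.

The resulting graph has at most $2(s-1)n$ edges, and each vertex misses at most
$(n-1)/s$ targets. For $\eps>0$, the choice $s=\lceil1/\eps\rceil$ gives
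$\AN(n,\eps)\leq2/\eps$. Alternatively, take $s=\lceil\sqrt n\rceil$ and add an
edge from each vertex to each target it misses. This gives a navigable graph of
average out-degree at most $2(s-1)+n/s\leq3\sqrt n$.
\end{proof}

\end{document}
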